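\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Sine}{\mathrm{Sine}}
\DeclareMathOperator{\rmRe}{Re}
\DeclareMathOperator{\rmIm}{Im}

\title[Edge universality for multiple SLE]{Edge universality for multiple SLE: the Tracy--Widom law and $\Sine_\beta$ spacings}
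\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiple Schramm--Loewner evolution (SLE) with parameter $\kappa$ grows $N$ random curves simultaneously, driven by the Dyson Brownian motions with $\beta=8/\kappa$. As $N\to\infty$, its hull has a deterministic hydrodynamic limit. Katori, Koshida, Soukejima, and Suzuki asked whether the Tracy--Widom distribution can be found in the outermost curve.

We answer this question by determining the two-dimensional scaling limit of the outermost tips. Along the boundary, they fluctuate on the scale $N^{-2/3}$ and converge to the Airy$_\beta$ line ensemble. Across the boundary, they live on the scale $N^{-1}$ and obey the \emph{bulk} statistics of random matrices: the height of the $k$-th tip converges to the sum of $k$ consecutive spacings of the $\Sine_\beta$ process. At a fixed time, the heights are asymptotically independent of each other and of the Airy$_\beta$ points. The results hold for every $\kappa>0$, in both the radial and chordal settings, and at every regular edge of the hull for general initial configurations.
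\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
\subsubsection*{Multiple SLE and Dyson Brownian motions}
Multiple SLE describes several interfaces of a critical planar model at once. Cardy~\cite{Car} proposed that, when all curves aim at one interior point and grow at equal rates, they should be driven by the circular Dyson Brownian motions. This choice has since been derived from Brownian loop measures~\cite{HeL} and from coupling with the Gaussian free field~\cite{KKSS}; see~\cite{KK} for the chordal case. The driving processes therefore carry the local statistics of random matrices. Whether these statistics can be seen in the curves is a separate matter, because the curves are recovered from the driving processes through the boundary values of a random and very irregular conformal map.

\subsubsection*{Hydrodynamic limit}
When the number $N$ of curves tends to infinity, the conformal maps converge to a deterministic Loewner chain~\cite{dMS,HS}. For curves issued from one point, the limiting hull was computed in~\cite{HK} in the half-plane and in~\cite{KKSS} in the disk. In the disk, at a time $0<t<1$, it meets the unit circle along the arc with endpoints $e^{\pm\ii\varphi^{\mathrm c}_t}$, where
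\begin{equation}\label{eq:phic}
\sin(\varphi_t^{\mathrm c}/2)=\sqrt t\,e^{(1-t)/2}.
\end{equation}
We refer to such endpoints as edges. These limit theorems concern the maps at a positive distance from the hull, and do not locate any individual curve. In~\cite[Section~1.4]{KKSS}, the problem was raised of lifting the Tracy--Widom distribution to multiple SLE through a scaling limit of the outermost curve.

\subsubsection*{Local statistics of random matrices}
Two point processes govern $\beta$-ensembles locally. At a soft edge, one finds the Airy$_\beta$ process $\Lambda_1>\Lambda_2>\cdots$, whose top point has the Tracy--Widom$_\beta$ law~\cite{TW,RRV}. Its dynamical version is the Airy$_\beta$ line ensemble $(\cA_k(\tau):k\ge1,\tau\in\bR)$. In the bulk, one finds the $\Sine_\beta$ process~\cite{KS,VV}, which we normalize to have intensity $1/(2\pi)$.

\begin{defn}
The \emph{$k$-th spacing law} of $\Sine_\beta$ is the law of the $k$-th positive point under the Palm measure of $\Sine_\beta$, that is, of the sum of $k$ consecutive spacings.
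\end{defn}

For $k=1$ and $\beta=1,2,4$, these are the Gaudin--Mehta distributions.

\subsection{Radial and chordal multiple SLE}
Throughout the paper, $\kappa>0$ is fixed and $\beta=8/\kappa$. We treat the two settings together by putting
\[
\Psi(x)=\cot(x/2)\quad\text{(radial)},\qquad \Psi(x)=2/x\quad\text{(chordal)}.
\]
In the hydrodynamic time scale, the driving processes solve
\begin{equation}\label{eq:DBM}
d\Theta_j(t)=\sqrt{\frac\kappa N}\,dB_j(t)+\frac2N\sum_{i\ne j}\Psi\big(\Theta_j(t)-\Theta_i(t)\big)\,dt,\quad j=1,\dots,N,
\end{equation}
with independent standard Brownian motions $B_j$. For all $\kappa>0$ and all initial points, distinct or not, this system has a pathwise unique strong solution that preserves the (cyclic) order, and each term of the drift is locally integrable in time~\cite{CL97,CL01}. The Loewner chain on the upper half-plane $\bH$ is given by $g_0(w)=w$ and
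\begin{equation}\label{eq:Loewner}
\frac{d}{dt}g_t(w)=m_t(g_t(w)),\qquad m_t(w):=\frac1N\sum_{j=1}^N\Psi(w-\Theta_j(t)).
\end{equation}
The inverse $f_t=g_t^{-1}$ is a univalent map of $\bH$ into itself. The $j$-th \emph{tip} is
\[
\eta_j(t):=\lim_{y\downarrow0}f_t(\Theta_j(t)+\ii y).
\]
In the radial case, $e^{\ii w}\mapsto e^{\ii g_t(w)}$ is the radial multiple SLE of~\cite{KKSS} at time $t/N$. Its tips in the disk are $e^{\ii\eta_j(t)}$.

\subsection{Summary of the results}
We begin with the model whose hydrodynamic limit was solved in~\cite{KKSS}. In all statements, it is part of the assertion that the tips in question exist with probability tending to one.

\begin{thm}\label{thm:single}
Start the radial multiple SLE with all $N$ curves at $1$, labelled so that $\Theta_1\ge\Theta_2\ge\cdots$. Let $0<t<1$, and let $z_k=e^{\ii\eta_k(t)}$ be the tips in the disk. For each $K\ge1$, as $N\to\infty$,
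\[
\cot\frac{\varphi^{\mathrm c}_t}2\cdot\left(\frac{N^{2/3}(\arg z_k-\varphi_t^{\mathrm c})}{2(1-t)^{2/3}},\ N(1-|z_k|)\right)_{k\le K}
\Longrightarrow(\Lambda_k,S_k)_{k\le K}.
\]
Here $S_k$ has the $k$-th spacing law of $\Sine_\beta$, and $(\Lambda_k)_{k\le K},S_1,\dots,S_K$ are independent.
\end{thm}

Thus the two coordinates of the outermost tip are, in the limit, a Tracy--Widom variable and an independent bulk eigenvalue spacing.

The limit does not depend on the initial configuration or on the setting. Let the initial points be deterministic and lie in a fixed bounded set. Assume that their empirical measure converges weakly to $\mu$, and put $M_\infty(h)=\int\Psi(h-x)\mu(dx)$.

\begin{defn}\label{def:regular}
A point $\omega\in\bR$ is a \emph{regular edge} at time $t>0$ if there is $\alpha<\omega$ such that
\begin{enumerate}
\item a fixed neighborhood of $[\alpha,\omega]$ contains no initial point (modulo $2\pi$ in the radial case) for large $N$;
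\item $M_\infty>0$ on $[\alpha,\omega]$, while $1+2tM_\infty'$ vanishes at $\alpha$ and is positive on $(\alpha,\omega]$;
\item $\int_\alpha^\omega M_\infty(h)\,dh=tM_\infty(\alpha)^2$.
\end{enumerate}
\end{defn}

We will see in Section~\ref{sec:transport} that the hydrodynamic Loewner flow then carries $\omega$ along the boundary until, at time $t$, it meets a square-root edge of the driving measure. Edges facing the other way are obtained by reflection.

Since $-M'_\infty$ is strictly convex on $[\alpha,\omega]$, condition (2) implies $M''_\infty(\alpha)>0$. To center the tips, we use the $N$-dependent function $M:=m_0$. For $s$ near $t$ and large $N$, define $\alpha_s$ near $\alpha$ and $\omega_s$ near $\omega$ by
\[
1+2sM'(\alpha_s)=0,\qquad\int_{\alpha_s}^{\omega_s}M(h)\,dh=sM(\alpha_s)^2,
\]
and set
\begin{equation}\label{eq:constants}
v_s=M(\alpha_s),\qquad E_s=\alpha_s+2sv_s,\qquad\sigma_s=s\,(16M''(\alpha_s))^{1/3}.
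\end{equation}
We let $\Theta_1\ge\Theta_2\ge\cdots$ be the particles that start to the left of $\alpha$; any other particles take the remaining labels. In the radial case, we lift all initial points to $(\alpha-2\pi,\alpha)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\kappa>0$, and let $\omega$ be a regular edge at time $t$ of the radial or chordal multiple SLE.
\begin{enumerate}
\item For each $K\ge1$, with the same limit as in Theorem~\ref{thm:single},
\[
M(\omega_t)\cdot\left(\frac{N^{2/3}(\rmRe\eta_k(t)-\omega_t)}{\sigma_tv_t},\ N\rmIm\eta_k(t)\right)_{k\le K}\Longrightarrow(\Lambda_k,S_k)_{k\le K}.
\]
\item Put $t(\tau)=t+\frac14\sigma_t^2N^{-1/3}\tau$. In the sense of finite-dimensional distributions in $(k,\tau)$,
\[
M(\omega_t)\,\frac{N^{2/3}\big(\rmRe\eta_k(t(\tau))-\omega_{t(\tau)}\big)}{\sigma_tv_t}\Longrightarrow\cA_k(\tau).
\]
\end{enumerate}
\end{thm}

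\begin{exam}\label{ex:chordal}
If all chordal curves start at $0$, then $M(h)=2/h$, and there is a regular edge at every $t>0$. We have $\alpha_t=\sigma_t=2\sqrt t$, $v_t=1/\sqrt t$, $E_t=4\sqrt t$, and $\omega_t=2\sqrt{et}$. Reading the real and imaginary parts separately, Theorem~\ref{thm:main} says that
\[
\frac{\eta_k(t)}{2\sqrt{et}}\approx1+\frac{\Lambda_k}{N^{2/3}}+\frac{\ii S_k}{2N}.
\]
\end{exam}

\subsection{Discussion}
\subsubsection*{Why bulk statistics appear at the edge}
A tip is found by running \eqref{eq:Loewner} backward from a driving particle. Near the edge, the particles move with velocity $2v_t$, whereas the Loewner flow has velocity $v_t$. Hence the backward trajectory issued from $\Theta_k$ first detaches from that particle and then passes over $\Theta_{k-1},\dots,\Theta_1$, one at a time. It gains a height of order $1/N$ at each of these $k$ encounters. We show that the sum of the angles under which it sees the particles becomes an autonomous diffusion when the logarithm of the height is used as time. The inverse flow of this diffusion is exactly the Brownian carousel that counts the points of $\Sine_\beta$ under its Palm measure.

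\subsubsection*{Relation to other work}
The closest quantitative result that we know is due to Campbell, Luh, and Margarint~\cite{CLM}. It gives a rate of convergence for the chordal maps away from the hull when $\beta=1,2$. For a single curve, the law of the tip has been studied in~\cite{Zhan,BMY}. The reverse flow and the logarithmic time change go back to Rohde and Schramm~\cite{RS}. The deterministic counterpart of $S_1$ is the limiting height $2\pi$ of the curve driven by a linear function of unit slope, found in~\cite{KNK}. We are not aware of an earlier limit law for the tips as $N\to\infty$.

For the driving particles themselves, edge rigidity and universality on the line are well developed~\cite{LY,AH,AgH,HZ,HXX}, and rigidity on the circle at $\beta=2$ is proved in~\cite{AL}. We need versions that cover the circle, all $\beta>0$, and the entire time interval $[0,t]$, so we prove them in Section~\ref{sec:drivers}. The methods of that section are not new. They are the method of characteristics as used in~\cite{HuL,AH,AL}, and comparison under common noise as in~\cite{LY,HZ}. The contribution of this paper is the passage from the particles to the tips.

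\subsubsection*{The critical time}
In Theorem~\ref{thm:single}, both $\cot(\varphi^{\mathrm c}_t/2)$ and $\pi-\varphi_t^{\mathrm c}$ are of order $1-t$ as $t\uparrow1$. The two fluctuation scales and the distance between the two edges thus become comparable when $1-t\asymp N^{-1/2}$. This suggests the width of the window in which the topological transition of~\cite{KKSS} takes place. We prove nothing inside that window.

\subsection*{Organization of the paper}
Section~\ref{sec:limits} recalls the limiting objects and represents the spacing laws as hitting times. Section~\ref{sec:drivers} contains the estimates for the driving processes. In Section~\ref{sec:reverse}, we follow the reverse flow while it passes the outermost particles. In Section~\ref{sec:transport}, we carry it back to time zero and prove the theorems.

\section{The limiting objects}\label{sec:limits}
This section states the two results from random matrix theory on which we rely, and derives a consequence of the second.

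\subsection{The Airy$_\beta$ line ensemble}
Let $\wt\Theta_1\ge\dots\ge\wt\Theta_N$ be the chordal solution of \eqref{eq:DBM} started from $0$. Then $\lambda_j(r)=\frac12\sqrt N e^{-r/2}\wt\Theta_j(e^r)$ is the stationary solution of
\[
d\lambda_j=\sqrt{2/\beta}\,dB_j+\sum_{i\ne j}\frac{dr}{\lambda_j-\lambda_i}-\frac{\lambda_j}2\,dr.
\]

\begin{prop}[\cite{GXZ,HZ}; see~\cite{Lan} for $\beta\ge1$]\label{prop:airy}
For every $\beta>0$, the processes $N^{1/6}\lambda_k(\tau N^{-1/3})-2N^{2/3}$ converge jointly in law, locally uniformly in $\tau$, to continuous processes $\cA_k(\tau)$.
\end{prop}

For each $\tau$, the sequence $(\cA_k(\tau))_k$ has the law of $(\Lambda_k)_k$~\cite{RRV}, and is almost surely strictly decreasing. By Brownian scaling, for any $\tilde t>0$, possibly depending on $N$,
\begin{equation}\label{eq:airy}
\frac{N^{2/3}(\wt\Theta_k(s)-4\sqrt s)}{2\sqrt{\tilde t}}\bigg|_{s=\tilde t(1+\tau N^{-1/3})}\Longrightarrow\cA_k(\tau)
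\end{equation}
in the same sense.

\subsection{Spacings of $\Sine_\beta$ as hitting times}
The reduced Palm measure of $\Sine_\beta$ is the Hua--Pickrell process $\mathrm{HP}_{\beta,\beta/2}$; see~\cite{VVP} and~\cite[Proposition~9]{QV}. The description of its counting function by Li and Valk\'o~\cite{LV} therefore reads as follows.

\begin{prop}\label{prop:sine}
For $\lambda>0$, let $\vartheta_\lambda(0)=0$ and
\begin{equation}\label{eq:carousel}
d\vartheta_\lambda=\Big(\lambda\frac\beta4e^{-\beta r/4}-\frac\beta2\sin\vartheta_\lambda\Big)dr+2\sin\frac{\vartheta_\lambda}2\,dB.
\end{equation}
Then $\vartheta_\lambda(r)/(2\pi)$ converges almost surely to an integer as $r\to\infty$. For all but at most countably many $\lambda$, the limit is distributed as the number of points in $(0,\lambda]$ under the Palm measure of $\Sine_\beta$.
\end{prop}

The diffusion that will arise from the Loewner flow is
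\begin{equation}\label{eq:psi}
d\psi=\Big(\big(1+\tfrac\kappa4\big)\sin2\psi-\tfrac12e^\varsigma\Big)d\varsigma+\sqrt{\tfrac\kappa2}\,|\sin\psi|\,dW,\qquad\psi(\log y)=\big(k-\tfrac12\big)\pi,
\end{equation}
for $\varsigma\ge\log y$. Here $y>0$, and $W$ is a standard Brownian motion.

\begin{lem}\label{lem:dual}
Almost surely, $\psi$ has exactly one zero $\varsigma_*$, and is negative afterwards. The law of $H_k(y):=e^{\varsigma_*}$ converges to the $k$-th spacing law of $\Sine_\beta$ as $y\downarrow0$.
\end{lem}

\begin{proof}
Replacing $|\sin\psi|$ by $\sin\psi$ does not change the law of $\psi$. We can write $d\psi=\psi\,dX-\frac12e^\varsigma d\varsigma$, where $X$ is an It\^o process with bounded coefficients. Hence the ratio of $\psi$ to the stochastic exponential of $X$ is strictly decreasing. Also $\psi=-\frac12e^\varsigma+O(\varsigma)$ as $\varsigma\to\infty$. This proves the first assertion.

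Put $a=2\psi$ and $r=4\varsigma/\beta$. With a new Brownian motion $W$,
\begin{align*}
da&=\Big(\frac{\beta+2}2\sin a-\frac\beta4e^{\beta r/4}\Big)dr+2\sin\frac a2\,dW\\
&=\Big(\frac{\beta+1}2\sin a-\frac\beta4e^{\beta r/4}\Big)dr+2\sin\frac a2\circ dW.
\end{align*}
This equation generates a flow of increasing diffeomorphisms of $\bR$. The inverse flow solves, in reversed time, the Stratonovich equation with the opposite vector fields~\cite[Chapter~4]{Kun}. Run the inverse flow from the value $0$ at time $r=\frac4\beta\log\lambda$. The It\^o correction adds $\frac12\sin a$ to its drift, so it solves \eqref{eq:carousel}. By monotonicity of the flow, for $\lambda>y$,
\[
\bP[H_k(y)\le\lambda]=\bP[\psi(\log\lambda)\le0]=\bP\Big[\vartheta_\lambda\Big(\frac4\beta\log\frac\lambda y\Big)\ge(2k-1)\pi\Big].
\]
We let $y\downarrow0$ and apply Proposition~\ref{prop:sine}.
\end{proof}

\section{The driving processes near the edge}\label{sec:drivers}
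From now on, we assume the hypotheses of Theorem~\ref{thm:main}. We write $X\lesssim Y$ for $X\le CY$ with $C$ independent of $N$, and $X\asymp Y$ for a two-sided bound. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for each $\eps>0$, with overwhelming probability, $|X|\le N^\eps Y$ simultaneously for all values of the parameters under consideration.

\subsection{Preliminaries}
In the radial case, $\Psi(x)=\sum_{n\in\bZ}2/(x-2\pi n)$ with symmetric summation, and we count the translates $\Theta_j+2\pi n$ among the \emph{particles}. Let $D_s(w)$ be the distance from $w$ to the particles at time $s$. In both settings,
\begin{equation}\label{eq:q}
q_s(w):=\frac2N\sum_{\text{particles }\Theta}\frac1{|w-\Theta|^2}=-\frac{\rmIm m_s(w)}{\rmIm w},\qquad|m_s'|\le q_s,\qquad|m_s''|\le\frac{2q_s}{D_s}.
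\end{equation}
In particular, $y|\rmIm m_s(x+\ii y)|$ is increasing in $y$.

Put $\Psi_j=\Psi(w-\Theta_j)$, and let $\iota=1$ in the radial case and $\iota=0$ in the chordal case. Then $\Psi'=-(\iota+\Psi^2)/2$ and $\Psi(\Theta_j-\Theta_i)=(\iota+\Psi_i\Psi_j)/(\Psi_j-\Psi_i)$. Symmetrizing in $i,j$ gives
\[
\sum_{i\ne j}\Psi'_j\,\Psi(\Theta_j-\Theta_i)=\sum_{i\ne j}\Psi_i\Psi_j'=N^2mm'+Nm''.
\]
It\^o's formula therefore yields
\begin{equation}\label{eq:ito}
dm_s(w)=\Big(-2m_sm_s'+\frac{\kappa-4}{2N}m_s''\Big)(w)\,ds-\frac{\sqrt\kappa}{N^{3/2}}\sum_j\Psi'(w-\Theta_j)\,dB_j.
\end{equation}

The characteristics of the limiting Burgers equation are
\[
\Omega_s(h)=h+2sM(h).
\]
For each $w\in\bH$, there is a unique $h\in\bH$ with $\Omega_s(h)=w$. The function $\bar m_s(w):=M(h)$ has the form $\int\Psi(w-x)\mu_s(dx)$ with a probability measure $\mu_s$~\cite{Bia1,Bia2}. Since $\rmIm w>0$ forces $2sq_0(h)<1$, the Cauchy--Schwarz inequality gives
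\begin{equation}\label{eq:mbar}
|\bar m_s|^2\lesssim1+1/s.
\end{equation}

Choose a compact interval $J$, slightly larger than $[\alpha,\omega]$ on both sides, with a neighborhood free of initial points. Then $M\to M_\infty$ uniformly on a complex neighborhood of $J$. By Definition~\ref{def:regular}, we may assume that $\Omega_s'(h)/(h-\alpha_s)\asymp1$ for $h\in J$ and $s$ near $t$. We have $\Omega_u'=1-u/s+(u/s)\Omega_s'$, so there is a small $c_0>0$ such that
\begin{equation}\label{eq:p}
\Omega_u'(h)\asymp(s-u)+(h-\alpha_s)
\end{equation}
whenever $|s-t|\le c_0$, $0\le u\le s$, $h\in J$, and $h\ge\alpha_s-c_0(s-u)$.

We will twice use the following observation.

\begin{lem}\label{lem:disk}
Let $R$ be holomorphic near the disk $|z-x|\le r$, where $x\in\bR$. If $|R(z)|\le A/|\rmIm z|$ on its boundary, then $|R(z)|\le2A/((1-\theta^2)r)$ for $|z-x|\le\theta r<r$.
\end{lem}

\begin{proof}
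On the boundary, $|(z-x)^2-r^2|=2r|\rmIm z|$. Apply the maximum principle to $((z-x)^2-r^2)R(z)$.
\end{proof}

\subsection{Local law and absence of outliers}
For $h\in\bH$, put $I=-\rmIm M(h)$, $w_u=\Omega_u(h)$, and $y_u=\rmIm w_u$, so that $\dot y_u=-2I$. With $D_u=D_u(w_u)$, define
\[
\cE_u=\frac1N\int_0^u\frac{I\,dr}{y_rD_r}+\frac1N\Big(\int_0^u\frac{I\,dr}{y_rD_r^2}\Big)^{1/2}.
\]

\begin{lem}\label{lem:char}
Fix $\eps,C>0$. With overwhelming probability, the following holds for all $s\le C$ and $h\in\bH$ with $|h|+|M(h)|\le C$ and $y_s\ge N^{-2}$. If
\[
\max_{u\le s}y_u\cE_u\le A\quad\text{and}\quad N^{-2}\le A\le N^{-2\eps}y_sI,
\]
then $|m_s(w_s)-M(h)|\le N^\eps A/y_s$.
\end{lem}

\begin{proof}
Let $\Delta_u=m_u(w_u)-M(h)$. Then $\Delta_0=0$ and, by \eqref{eq:ito},
\[
d\Delta_u=\Big(-2\Delta_um_u'(w_u)+\frac{\kappa-4}{2N}m_u''(w_u)\Big)du+d\mathsf L_u,\qquad
d\langle\mathsf L,\overline{\mathsf L}\rangle_u\lesssim\frac{q_u(w_u)}{N^2D_u^2}\,du.
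\]
The real and imaginary parts of the martingale $\mathsf L$ are time-changed Brownian motions. Hence, with overwhelming probability,
\[
|\mathsf L_u|\lesssim N^{\eps/2}\big(\langle\mathsf L,\overline{\mathsf L}\rangle_u^{1/2}+N^{-3}\big)
\]
as long as $y_u\ge N^{-2}/2$, for all $h$ in a net of mesh $N^{-100}$. The bracket and all other terms of the integrated equation are $N^{30}$-Lipschitz in $h$ in this region. The bound thus extends to all $h$ in the statement.

As long as $|\Delta_u|\le I/\log N$, \eqref{eq:q} gives $q_u(w_u)\le(1+1/\log N)I/y_u$. Consequently,
\[
|\Delta_u|\le\int_0^u2q_r(w_r)|\Delta_r|\,dr+O\Big(\frac{N^{\eps/2}A}{y_u}\Big),\qquad
\exp\int_r^u2q_{r'}(w_{r'})\,dr'\lesssim\frac{y_r}{y_u}.
\]
Gronwall's inequality gives $|\Delta_u|\lesssim N^{\eps/2}A(\log N)/y_u$. This is $o(I/\log N)$, so the estimate continues up to $u=s$.
\end{proof}

\begin{prop}\label{prop:local}
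Fix $c,C>0$. For $0\le s\le C$, $|x|\le C$, and $0<y\le1$, with either $s\ge c$ or $x\in J$,
\[
m_s(x+\ii y)-\bar m_s(x+\ii y)\prec\frac1{Ny}.
\]
\end{prop}

\begin{proof}
The function $\bar m_s$ is bounded on this set. For $s$ bounded below, this is \eqref{eq:mbar}. For small $s$ and $x\in J$, the preimage $h$ of $x+\ii y$ lies within $O(\sqrt s)$ of it by \eqref{eq:mbar}, and so stays away from the initial points.

Since $D_u\ge y_u$, we have $\cE_u\lesssim1/(Ny_u)$. If $y|\rmIm\bar m_s(x+\ii y)|\ge N^{3\eps-1}$, Lemma~\ref{lem:char} applies with $A\asymp1/N$ and gives the claim. Otherwise, choose $y_1\in(y,1)$ at which equality holds in this condition; this is possible since $|\rmIm\bar m_s(x+\ii)|\gtrsim1$. For $y\le y'\le y_1$, the estimate at $y_1$ and monotonicity give
\[
|m_s'(x+\ii y')|\le\frac{y_1|\rmIm m_s(x+\ii y_1)|}{y'^2}\lesssim\frac{N^{3\eps-1}}{y'^2}.
\]
The same holds for $\bar m_s$, and we integrate over $y'$.
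\end{proof}

Decrease $c_0$, if necessary, so that the points $b_u^\pm$ below belong to $J$.

\begin{prop}\label{prop:corridor}
Let $\eps>0$ be small and $\rho=N^{-1/3+5\eps}$. With overwhelming probability, for all $|s-t|\le c_0$ and $0\le u\le s$, there is no particle at time $u$ in $[\Omega_u(b_u^-),\Omega_u(b_u^+)]$, where
\[
b_u^-=\alpha_s+\rho-c_0(s-u),\qquad b_u^+=\omega_s+c_0+c_0(s-u).
\]
In particular, $(\Theta_1(s)-E_s)_+\prec N^{-2/3}$, and every particle to the right of $\Theta_1(s)$ is at distance $\gtrsim1$ from $E_s$.
\end{prop}

\begin{proof}
We work on the event of Lemma~\ref{lem:char}. The interval is empty at time $0$. Suppose that a particle first touches it at time $r\le s$, at $\Omega_r(b)$ with $b\in\{b_r^-,b_r^+\}$. For $u\le r$, put $p_u=\Omega_u'(b)$. This is decreasing in $u$, and $p_r\gtrsim\rho$ by \eqref{eq:p}.

Take $\xi=N^{-2/3+2\eps}$ and $h=b+\ii y_0$, where $y_0=\xi/p_r\lesssim N^{-1/3-3\eps}$. Then $y_0=o(p_u)$, and Taylor expansion gives
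\[
I\asymp y_0,\qquad y_u=(1+o(1))y_0p_u,\qquad\rmRe w_u=\Omega_u(b)+o(y_u).
\]
The interval is empty before time $r$, and $|b-b_u^\pm|\ge c_0(r-u)$. Thus \eqref{eq:p} gives $D_u\gtrsim p_u(y_0+r-u)$. It follows that
\[
y_u\cE_u\lesssim\frac{y_0p_u}N\Big(\frac{\log N}{p_u^2}+\frac1{p_u^{3/2}y_0^{1/2}}\Big)\lesssim\frac{\xi^{1/2}\log N}{Np_r}.
\]
On the other hand, $y_rI\asymp\xi^2/p_r=N^{3\eps}\xi^{1/2}/(Np_r)$. Lemma~\ref{lem:char} therefore applies and gives $|\rmIm m_r(w_r)|\lesssim I\lesssim N^{-1/3-3\eps}$. But $y_r\asymp\xi$, and the touching particle is within $O(\xi)$ of $w_r$. That particle alone contributes at least a constant times $1/(N\xi)=N^{-1/3-2\eps}$ to $|\rmIm m_r(w_r)|$, a contradiction.

For the last assertion, take $u=s$ and use $\Omega_s(\alpha_s+\rho)=E_s+O(\rho^2)$.
\end{proof}

\subsection{Comparison with the Gaussian case}
Set
\[
\ell=N^{-1/2},\qquad n=\lfloor N^{1/4}\rfloor,\qquad T_N=N^{-1/4}(\log N)^2,\qquad x_j(s)=\Theta_j(s)-E_s.
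\]
We have $\Omega_s(h)-E_s=sM''(\alpha_s)(h-\alpha_s)^2+O(|h-\alpha_s|^3)$ and $M'(\alpha_s)=-1/(2s)$. Inverting gives $\bar m_s(E_s+z)=v_s-2\sigma_s^{-3/2}\sqrt z+O(|z|)$. Since $\ell=1/(N\ell)$, Proposition~\ref{prop:local} implies, for any fixed $C$,
\begin{equation}\label{eq:edge}
m_s(E_s+z)-v_s+2\sigma_t^{-3/2}\sqrt z\prec\frac1{N\rmIm z},\qquad z\in\bH,\ |z|\le C\ell,\ |s-t|\le2T_N.
\end{equation}

For these $s$ and $0\le x\le C\ell$, we deduce that
\begin{equation}\label{eq:count}
\#\{j:-x\le x_j(s)\le\ell\}=\frac{2N}{3\pi}\Big(\frac x{\sigma_t}\Big)^{3/2}+O_\prec(1).
\end{equation}
Indeed, integrate \eqref{eq:edge} along the polygonal path through $\ell+\ii N^{-10}$, $\ell+\ii\ell$, $-x+\ii\ell$, and $-x+\ii N^{-10}$. Then take $N/(2\pi)$ times the imaginary part. The error in \eqref{eq:edge} contributes $O_\prec(1)$. The integral of $m_s$ counts the particles between the two ends, up to $O(1)$ and the particles within $N^{-5}$ of an end. There are $O_\prec(1)$ of the latter, by \eqref{eq:edge} at height $N^{-5}$. In particular,
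\begin{equation}\label{eq:rigid}
x_j(s)=-\sigma_t\Big(\frac{3\pi j}{2N}\Big)^{2/3}+O_\prec(N^{-3/4}),\qquad n\le j\le3n.
\end{equation}

\begin{prop}\label{prop:drivers}
The processes $N^{2/3}x_k(t(\tau))/\sigma_t$ converge jointly in law to $\cA_k(\tau)$, locally uniformly in $\tau$.
\end{prop}

\begin{proof}
Let $\wt\Theta$ be as in Section~\ref{sec:limits}, and put
\[
\tilde t=\sigma_t^2/4,\qquad\tilde s=s-t+\tilde t,\qquad\tilde x_j(s)=\wt\Theta_j(\tilde s)-4\sqrt{\tilde s}.
\]
By Example~\ref{ex:chordal}, the preceding results apply to $\wt\Theta$, and \eqref{eq:edge}--\eqref{eq:rigid} hold with the same constant $\sigma_t$. We drive $x_j$ and $\tilde x_j$ by the same Brownian increments for $|s-t|\le2T_N$. In view of \eqref{eq:airy}, it suffices to show that
\begin{equation}\label{eq:couple}
\max_{j\le n}|x_j(s)-\tilde x_j(s)|\prec N^{-3/4},\qquad|s-t|\le T_N.
\end{equation}

Since $\dot E_s=2v_s$, we have for $i\le n$
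\begin{gather*}
dx_i=\sqrt{\frac\kappa N}\,dB_i+\Big(\frac4N\sum_{j\le2n,\,j\ne i}\frac1{x_i-x_j}+2R_s(x_i)\Big)ds,\\
R_s(z):=m_s(E_s+z)-v_s-\frac2N\sum_{j\le2n}\frac1{z-x_j},
\end{gather*}
and similarly for $\tilde x_i$ with $\wt R_s$. Let $r_0=\sigma_t(9\pi n/(4N))^{2/3}\asymp\ell$. By \eqref{eq:rigid} and Proposition~\ref{prop:corridor}, $R_s$ and $\wt R_s$ are holomorphic near $|z|\le r_0$, and $|x_i|,|\tilde x_i|\le0.9r_0$ for $i\le n$. Both functions are decreasing on $[-r_0,r_0]$.

By \eqref{eq:count}, the counting functions of $(x_j)_{j\le2n}$ and $(\tilde x_j)_{j\le2n}$ differ by $O_\prec(1)$. Integration by parts and \eqref{eq:edge} then give $R_s-\wt R_s\prec1/(N|\rmIm z|)$ on $|z|=r_0$. By Lemma~\ref{lem:disk}, $R_s-\wt R_s\prec N^{-1/2}$ on $|z|\le0.9r_0$.

The differences $d_j=x_j-\tilde x_j$ are absolutely continuous, and so is $\mathsf D=\max_{i\le n}d_i$. At almost every time there are no collisions, and
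\[
\frac1{x_i-x_j}-\frac1{\tilde x_i-\tilde x_j}=\frac{d_j-d_i}{(x_i-x_j)(\tilde x_i-\tilde x_j)}
\]
with a positive denominator. Let $i$ attain the maximum, and suppose that $\mathsf D>N^{\eps-3/4}$. The terms with $j\le n$ are nonpositive. For $n<j\le2n$, we have $d_j\le N^{\eps-3/4}$ by \eqref{eq:rigid}, and the denominator is $O(\ell^2)$. Finally, $R_s(x_i)-\wt R_s(\tilde x_i)\le R_s(x_i)-\wt R_s(x_i)$. Thus, at almost every such time,
\[
\dot{\mathsf D}\le-cN^{1/4}(\mathsf D-N^{\eps-3/4})+N^{\eps-1/2}
\]
with a constant $c>0$. As $\mathsf D(t-2T_N)\lesssim\ell$, we get $\mathsf D\lesssim N^{\eps-3/4}$ for $|s-t|\le T_N$. Exchanging $x$ and $\tilde x$ completes the proof of \eqref{eq:couple}.
\end{proof}

\section{The reverse flow near the tips}\label{sec:reverse}
We now study the flow during the short time in which it passes the outermost particles. Fix $K\ge1$, and put
\[
\eps=\tfrac1{200},\qquad\delta=N^{-3/5},\qquad\gamma=N^{-2/3-\eps},\qquad t_0=t-2\delta,\qquad v=v_t.
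\]
The time $\delta$ is much longer than the time $N^{-2/3}$ needed to pass $K$ particles, and much shorter than the time $N^{-1/3}$ on which their spacings change.

\subsection{Decoupling the outermost particles}
By Proposition~\ref{prop:drivers}, with probability tending to one, for all $s,s'\in[t_0,t]$,
\begin{equation}\label{eq:good}
|x_k(s)|\le N^{-2/3+\eps}\quad(k\le K+1),\qquad x_k(s)-x_{k+1}(s')\ge3\gamma\quad(k\le K).
\end{equation}
Define the field of the remaining particles by
\[
F_s(w)=m_s(w)-\frac2N\sum_{k\le K}\frac1{w-\Theta_k(s)}.
\]
Let $q^F_s$ be the sum in \eqref{eq:q} with $\Theta_1,\dots,\Theta_K$ omitted, and let
\[
U_s=\{w\in\overline\bH:\rmRe w\ge\Theta_{K+1}(s)+\gamma,\ |w-E_s|\le2v\delta\}.
\]

\begin{lem}\label{lem:far}
With probability tending to one,
\begin{equation}\label{eq:far}
|F_s(w)-v|\le N^{-1/4},\qquad q_s^F(w)\le N^{2/5}\qquad(s\in[t_0,t],\ w\in U_s).
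\end{equation}
\end{lem}

\begin{proof}
Put $w'=w+\ii N^{-2/3}$ and $z=w'-E_s$. By \eqref{eq:good}, $\rmRe\sqrt z\gtrsim N^{-1/3-\eps/2}$. Since $\rmIm\sqrt z/\rmIm z=1/(2\rmRe\sqrt z)$, \eqref{eq:edge} gives
\[
q_s(w')\lesssim N^{1/3+\eps},\qquad|m_s(w')-v|\lesssim\delta^{1/2}=N^{-3/10}.
\]
All particles that contribute to $F_s$ are at distance at least $\gamma$ from $w$. Hence $q_s^F\le4N^{2\eps}q_s(w')\lesssim N^{1/3+3\eps}$ on the segment $[w,w']$. It follows that $|F_s(w)-F_s(w')|\lesssim N^{-1/3+3\eps}$. Finally, $|F_s(w')-m_s(w')|\le2KN^{-1/3}$.
\end{proof}

To apply stochastic calculus to the reverse flow, we need a backward filtration. We obtain one by modifying the process. The \emph{decoupled process} follows \eqref{eq:DBM} up to time $t_0$. On $[t_0,t]$, it satisfies
\begin{equation}\label{eq:free}
\Theta_k(s)=\Theta_k(t_0)+2v(s-t_0)+\sqrt{\kappa/N}\,(B_k(s)-B_k(t_0)),\qquad k\le K,
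\end{equation}
while the particles $j>K$ follow \eqref{eq:DBM} with the sum restricted to $i>K$.

\begin{lem}\label{lem:TV}
The total variation distance between the laws of the original and decoupled processes on $[0,t]$ tends to zero.
\end{lem}

\begin{proof}
Stop the original process when its path after $t_0$ first violates \eqref{eq:good} or \eqref{eq:far}. Before this time, the two drifts of a particle $k\le K$ differ by
\[
2(F_s(\Theta_k)-v)+\frac4N\sum_{i\le K,\,i\ne k}\frac1{\Theta_k-\Theta_i}=O(N^{-1/4}).
\]
For $j>K$, they differ by $\frac2N\sum_{k\le K}\Psi(\Theta_j-\Theta_k)$. The sum over $j>K$ of the squares of these differences is
\[
\lesssim N^{-1}\big(1+\max_{k\le K}q_s^F(\Theta_k)\big)\lesssim N^{-3/5}.
\]
Remove all these differences up to the stopping time by Girsanov's theorem. The martingale in the exponent has quadratic variation $O(N\delta N^{-1/2})=O(N^{-1/10})$, so the density tends to $1$ in $L^2$. Under the new measure, pathwise uniqueness shows that the process agrees up to the stopping time with the decoupled process driven by the new Brownian motions. The probability of stopping before $t$ tends to zero under both measures.
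\end{proof}

The tips are measurable functions of the driving path. We may therefore work with the decoupled process from now on, and all estimates obtained so far still hold with probability tending to one.

We use the backward time $u\in[0,N\delta]$, with $s=t-u/N$. Let $(\cG_u)$ be the usual augmentation of the filtration generated by all particles on $[0,t_0]$, the particles $j>K$ on $[t_0,t]$, and the particles $k\le K$ on $[s,t]$. Note that $\Theta(t)$ is $\cG_0$-measurable. Given $\cG_0$, the paths \eqref{eq:free} are independent Brownian bridges. Hence there are independent $(\cG_u)$-Brownian motions $\hat B_k$ such that
\[
d(N\Theta_k(s))=-(2v+e_k)\,du+\sqrt\kappa\,d\hat B_k,\qquad
e_k=\sqrt{\frac\kappa N}\,\frac{B_k(s)-B_k(t_0)}{s-t_0}.
\]
As $s-t_0\ge\delta$, we have, with probability tending to one,
\begin{equation}\label{eq:bridge}
|e_k|\le N^{-1/5+\eps}\qquad(k\le K,\ u\le N\delta).
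\end{equation}
Let $u_*\le N\delta$ be the $(\cG_u)$-stopping time at which the path on $[s,t]$ first violates \eqref{eq:good}, \eqref{eq:far}, or \eqref{eq:bridge}, with $u_*=N\delta$ if this does not happen. Then $\bP[u_*=N\delta]\to1$.

Let $w(s)$ solve $\dot w=m_s(w)$ with a $\cG_0$-measurable terminal value $w(t)\in\bH$, so that $w(0)=f_t(w(t))$. For $j\le K$, put
\[
Z_j(u)=N(w(s)-\Theta_j(s)),\qquad Y=\rmIm Z_j,\qquad\theta_j=\arg Z_j\in(0,\pi).
\]
These processes are adapted to $(\cG_u)$, and
\begin{equation}\label{eq:Z}
dZ_j=\Big(v+\zeta_j-\sum_{i\le K}\frac2{Z_i}\Big)du-\sqrt\kappa\,d\hat B_j,\qquad\zeta_j=v-F_s(w)+e_j.
\end{equation}
For $u<u_*$ and $w(s)\in U_s$, we have
\begin{equation}\label{eq:zeta}
|\zeta_j|\le2N^{-1/5+\eps},\qquad0\le\rmIm\zeta_j=Yq^F_s(w)/N\le YN^{-3/5}.
\end{equation}
Also, for $i\ne j$, the difference $Z_i-Z_j$ is real and has modulus at least $3L$, where $L:=N\gamma=N^{1/3-\eps}$.

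\subsection{The phase diffusion}
Fix $y\in(0,1)$. For $k\le K$, let $w^k$ be the trajectory with terminal value
\[
w^k(t)=\Theta_k(t)+\frac{\ii y}{vN}.
\]

\begin{prop}\label{prop:phase}
With probability tending to one,
\begin{equation}\label{eq:straight}
w^k(s)=\Theta_k(t)-v(t-s)+O(N^{-4/5+\eps}),\qquad t-\delta\le s\le t.
\end{equation}
Moreover,
\[
\Big(N^{2/3}x_k(t)/\sigma_t,\ vN\rmIm w^k(t-\delta)\Big)_{k\le K}\Longrightarrow(\Lambda_k,H_k(y))_{k\le K},
\]
where $(\Lambda_k)_{k\le K},H_1(y),\dots,H_K(y)$ are independent.
\end{prop}

\begin{proof}
We omit the superscript $k$ when only one trajectory is involved.

\emph{Step 1: the trajectory is almost straight.}
Introduce the clock
\[
\varsigma(u)=\log y+\int_0^u\sum_{j\le K}\frac2{|Z_j|^2}\,du'.
\]
Consider times $u\le u_*$ before $w(s)$ leaves $U_s$. The imaginary part of \eqref{eq:Z}, together with \eqref{eq:zeta} and $u\le N^{2/5}$, gives
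\begin{equation}\label{eq:clock}
\log(vY)=\varsigma+O(N^{-1/5}).
\end{equation}
Since $Y\lesssim N\delta$, we get $\varsigma-\log y\lesssim\log N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_0^u\sum_{j\le K}\frac{du'}{|Z_j|}\lesssim N^{1/5}(\log N)^{1/2}.
\end{equation}
This and \eqref{eq:far} give the estimate \eqref{eq:straight} for these times. Since $E_s=E_t-2v(t-s)+O(\delta^2)$, it can be written as
\[
w(s)-E_s=x_k(t)+v(t-s)+o(\gamma).
\]
By \eqref{eq:good}, the trajectory cannot leave $U_s$ before $u_*$. Thus \eqref{eq:straight}--\eqref{eq:CS} hold up to $u_*$. If $u_*=N\delta$, then also $\rmRe Z_j(u_*)\ge vN\delta/2$ for every $j\le K$.

\emph{Step 2: an equation for the total phase.}
Let $\phi=\sum_{j\le K}\theta_j$. Exactly $k-1$ of these particles lie to the right of $\Theta_k$, so $\phi=(k-\frac12)\pi+o(1)$ at $u=0$. Applying It\^o's formula to $\log Z_j$, we obtain
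\begin{align*}
d\theta_j={}&\Big(\big(2+\tfrac\kappa2\big)\frac{\sin2\theta_j}{|Z_j|^2}-\frac{vY}{|Z_j|^2}+\rmIm\frac{\zeta_j}{Z_j}-\sum_{i\le K,\,i\ne j}\rmIm\frac2{Z_iZ_j}\Big)du\\
&+\sqrt\kappa\,\frac{\sin\theta_j}{|Z_j|}\,d\hat B_j.
\end{align*}
The last two drift terms are small. Indeed, \eqref{eq:zeta} and partial fractions give
\[
\Big|\rmIm\frac{\zeta_j}{Z_j}\Big|\le\frac{2N^{-1/5+\eps}Y}{|Z_j|^2}+N^{-3/5},\qquad
\Big|\rmIm\frac1{Z_iZ_j}\Big|\le\frac YL\Big(\frac1{|Z_i|^2}+\frac1{|Z_j|^2}\Big).
\]
Fix a large constant $A$, and restrict to times with $\varsigma\le A$. Then $Y\lesssim1$, and the integrals of these terms are $o(1)$.

Put $\pi_j=|Z_j|^{-2}/\sum_i|Z_i|^{-2}$. We claim that
\begin{equation}\label{eq:weights}
\sum_j\pi_j\Big(|\sin2\theta_j-\sin2\phi|+\big|\sin\theta_j-|\sin\phi|\big|\Big)=O(L^{-1/2}).
\end{equation}
If $|Z_j|\ge\sqrt L$ for all $j$, then every sine in \eqref{eq:weights} is $O(L^{-1/2})$. Otherwise, one index $j$ has $|Z_j|<\sqrt L$ and all others have $|Z_i|\ge L$. In that case $\pi_j=1-O(1/L)$, and $\phi=\theta_j+O(1/L)$ modulo $\pi$. This proves the claim.

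The martingale
\[
W^k=\sum_{j\le K}\int\frac{\sqrt2}{|Z_j|}\,d\hat B_j
\]
has quadratic variation $\varsigma-\log y$. After $u_*$, we continue $W^1,\dots,W^K$ by new independent Brownian motions. Each $W^k$ is then a standard Brownian motion in its own clock. By \eqref{eq:clock} and \eqref{eq:weights}, $\phi$ satisfies in this clock the integrated form of \eqref{eq:psi} driven by $W^k$, up to an error whose supremum over $\varsigma\le A\wedge\varsigma(u_*)$ tends to zero in $L^2$. Let $\psi^k$ be the exact solution driven by $W^k$. The coefficients are Lipschitz in $\psi$, so Doob's and Gronwall's inequalities give
\begin{equation}\label{eq:close}
\sup_{\log y\le\varsigma\le A\wedge\varsigma(u_*)}|\phi-\psi^k|\to0\quad\text{in probability}.
\end{equation}

\emph{Step 3: the final height.}
Let $\varsigma^k_*$ be the zero of $\psi^k$, and fix $a>0$. The law of $\psi^k$ does not depend on $N$. By Lemma~\ref{lem:dual}, $\psi^k(\varsigma^k_*+a)<0$, and $\psi^k$ is bounded away from zero before $\varsigma^k_*-a$. Since $\phi>0$ and $A$ is arbitrary, \eqref{eq:close} shows that $\varsigma(u_*)\le\varsigma_*^k+a$ with probability tending to one. In particular, $Y(u_*)$ is tight. By the end of Step~1, the value of $\phi$ at $u_*$ then tends to zero in probability. Using \eqref{eq:close} again, we get $\varsigma(u_*)\ge\varsigma_*^k-a$ with probability tending to one. Hence, by \eqref{eq:clock},
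\[
vN\rmIm w^k(t-\delta)-e^{\varsigma_*^k}\to0\quad\text{in probability}.
\]

\emph{Step 4: independence.}
For $k\ne l$, \eqref{eq:straight} and \eqref{eq:good} give $|Z_j^k-Z_j^l|\ge2L$ up to $u_*$. At least one of $|Z_j^k|$ and $|Z_j^l|$ is therefore at least $L$. By \eqref{eq:CS},
\[
0\le\langle W^k,W^l\rangle_u\le\frac2L\int_0^{u_*}\sum_j\Big(\frac1{|Z_j^k|}+\frac1{|Z_j^l|}\Big)du'\lesssim N^{-2/15+2\eps}
\]
for all $u$. By the asymptotic form of Knight's theorem~\cite[Theorem~XIII.2.3]{RY}, the $K$ time-changed Brownian motions converge jointly to independent ones. Each $\varsigma_*^k$ is a fixed measurable function of the $k$-th of them, whose law does not depend on $N$. Hence $(e^{\varsigma_*^k})_k$ converges to independent variables $(H_k(y))_k$.

The argument is unchanged if we condition on $\cG_0$-measurable events whose probabilities are bounded below, since the $\hat B_j$ remain Brownian motions. We apply this to events determined by $(x_k(t))_{k\le K}$ and use Proposition~\ref{prop:drivers}. This gives the joint convergence.
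\end{proof}

\subsection{Reaching the tips}
It remains to let $y\downarrow0$ uniformly in $N$. The hyperbolic metric of $\bH$ is convenient here, because the flow only contracts it.

\begin{lem}\label{lem:tip}
There are $C,y_0>0$ such that, for large $N$, $k\le K$, and $y_1\le y_0$, the following holds on $\{u_*=N\delta\}$ outside an event of probability at most $Cy_1^{1/(2\kappa)}$. The path
\[
(0,y_1]\ni y\mapsto f_t(\Theta_k(t)+\ii y/N)
\]
has hyperbolic length at most $Cy_1^{1/(4+\kappa)}$. In particular, $\eta_k(t)$ exists and belongs to $\bH$ almost surely on $\{u_*=N\delta\}$.
\end{lem}

\begin{proof}
Let $w(t)=\Theta_k(t)+\ii y/N$. The hyperbolic derivative of $f_t$ at this point is
\[
\mathfrak d(y)=\frac{\rmIm w(t)\,|f_t'(w(t))|}{\rmIm w(0)}=\exp\Big(-\int_0^t(q_s+\rmRe m_s')(w(s))\,ds\Big).
\]
Each particle $\Theta$ contributes $4\sin^2(\arg(w-\Theta))/(N|w-\Theta|^2)\ge0$ to the integrand. Hence $\mathfrak d(y)\le e^{-2\cJ(u)}$ for every $u$, where
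\[
\chi(u)=\int_0^u\frac{2\,du'}{|Z_k|^2},\qquad\cJ(u)=\int_0^u\sin^2\theta_k\,d\chi.
\]

Stop at $u_*$ or when $|Z_k|$ reaches $\sqrt y$. Until then, $ye^\chi\le Y\le\sqrt y$ and $\chi\ge2u/y$. On $\{u_*=N\delta\}$, the level $\sqrt y$ is therefore reached before $u=1$. Until the stopping time, $w(s)\in U_s$, and \eqref{eq:Z} reads $dZ_k=(-2/Z_k+O(1))\,du-\sqrt\kappa\,d\hat B_k$. By It\^o's formula,
\[
\log\frac{|Z_k|}y=\big(2+\tfrac\kappa2\big)\cJ-\big(1+\tfrac\kappa4+O(\sqrt y)\big)\chi+\mathsf M\le\big(2+\tfrac\kappa2\big)\cJ+\mathsf M-\frac\chi2
\]
for small $y$. Here $\mathsf M$ is a local martingale with $\langle\mathsf M\rangle\le\kappa\chi/2$. The exponential martingale inequality gives
\[
\bP\big[\sup(\mathsf M-\chi/2)\ge\tfrac14\log(1/y)\big]\le y^{1/(2\kappa)}.
\]
Outside this event, $(2+\frac\kappa2)\cJ\ge\frac14\log(1/y)$ when $|Z_k|=\sqrt y$. Thus $\mathfrak d(y)\le y^{1/(4+\kappa)}$.

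Take a union bound over $y=2^{-i}y_1$, $i\ge0$. By Koebe's distortion theorem and Harnack's inequality, $\mathfrak d$ changes by at most a constant factor between consecutive dyadic values. The hyperbolic length is $\int_0^{y_1}\mathfrak d(y)\,dy/y$, and the bound follows. The last assertion is obtained by letting $y_1\downarrow0$, since the hyperbolic metric is complete.
\end{proof}

\section{Edge universality}\label{sec:transport}
After it has passed the particles, the reverse flow is well approximated by the linearization of the hydrodynamic flow. We make this precise and then assemble the proofs.

\subsection{Transport to time zero}
For $0\le s\le t$, define $h_s\in[\alpha_t,\omega_t]$ by
\[
sM(h_s)^2+\int_{\alpha_t}^{h_s}M(h)\,dh=tv^2.
\]
The derivative of the left-hand side in $h_s$ is $M\Omega_s'$, which is positive on $(\alpha_t,\omega_t]$. So $h_s$ is well defined, with $h_0=\omega_t$ and $h_t=\alpha_t$. The definition can be rewritten as $\int_{\alpha_t}^{h_s}M\Omega_s'\,dh=(t-s)v^2$. Together with \eqref{eq:p}, this gives
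\[
h_s-\alpha_t\asymp\Omega_s'(h_s)\asymp\sqrt{t-s}.
\]
Put $\bar w(s)=\Omega_s(h_s)$. Since $\dot h_s=-M(h_s)/\Omega_s'(h_s)$, we have
\begin{equation}\label{eq:wbar}
\frac{d\bar w}{ds}=M(h_s)=\bar m_s(\bar w(s)),\qquad\bar m_s'(\bar w(s))=-\frac d{ds}\log M(h_s).
\end{equation}
Thus $\bar w$ is the hydrodynamic Loewner trajectory from $\omega_t$ to $E_t$, and
\begin{equation}\label{eq:wbar2}
\bar w(t-\delta)=E_t-v\delta+O(\delta^{3/2}).
\end{equation}

\begin{prop}\label{prop:transport}
For fixed $y$ and $k\le K$, with errors understood in probability,
\[
\rmRe w^k(0)=\omega_t+\frac{v\,x_k(t)}{M(\omega_t)}+o(N^{-2/3}),\qquad
\frac{\rmIm w^k(0)}{\rmIm w^k(t-\delta)}=\frac v{M(\omega_t)}+o(1).
\]
\end{prop}

\begin{proof}
Let $s\le t-\delta$. For a small $c>0$, the map $\Omega_s$ is univalent on the disk of radius $c\sqrt{t-s}$ about $h_s$. The image contains the disk $\mathsf B_s$ of radius $c'(t-s)$ about $\bar w(s)$, for some $c'>0$. Hence $\bar m_s$ extends holomorphically to $\mathsf B_s$, with $|\bar m_s'|\lesssim(t-s)^{-1/2}$ there. Since $N^{-1/3+5\eps}=o(\sqrt\delta)$, Proposition~\ref{prop:corridor} shows that $\mathsf B_s$ contains no particle.

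We apply Proposition~\ref{prop:local}, Lemma~\ref{lem:disk}, and Cauchy's estimates on $\mathsf B_s$. With probability tending to one, for all $s\le t-\delta$ and $|z|\le N^{-2/3+2\eps}$,
\begin{align}
|m_s(\bar w)-\bar m_s(\bar w)|&\lesssim\frac{N^\eps}{N(t-s)},\label{eq:r1}\\
|m_s'(\bar w+z)-\bar m_s'(\bar w)|&\lesssim\frac{N^\eps}{N(t-s)^2}+\frac{N^{-2/3+2\eps}}{(t-s)^{3/2}}.\label{eq:r2}
\end{align}
The right-hand sides have integrals $O(N^{2\eps-1})$ and $o(1)$, respectively, over $[0,t-\delta]$.

Let $z(s)=w^k(s)-\bar w(s)$. By \eqref{eq:straight} and \eqref{eq:wbar2}, $z(t-\delta)=x_k(t)+O(N^{-4/5+\eps})$. As long as $|z|\le N^{-2/3+2\eps}$, we have
\[
\dot z=(\bar m_s'(\bar w)+r_2)z+r_1,
\]
where $r_1$ and $r_2$ obey the bounds \eqref{eq:r1} and \eqref{eq:r2}. Solving backward with the help of \eqref{eq:wbar}, we find
\[
z(s)=(1+o(1))\frac{M(h_{t-\delta})}{M(h_s)}\,z(t-\delta)+O(N^{2\eps-1}).
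\]
By \eqref{eq:good}, this is $O(N^{-2/3+\eps})$, so the formula holds down to $s=0$. As $M(h_{t-\delta})=v+o(1)$ and $N^{2/3}x_k(t)$ is tight, the first assertion follows.

The function $m_s$ is real on $\mathsf B_s\cap\bR$. Therefore
\[
\frac d{ds}\log\rmIm w^k=\frac{\rmIm m_s(w^k)}{\rmIm w^k}
\]
is the average of $\rmRe m_s'$ over the segment from $\rmRe w^k$ to $w^k$. Integrating and using \eqref{eq:r2} and \eqref{eq:wbar} gives the second assertion.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:phase} and~\ref{prop:transport}, for each fixed $y$,
\[
M(\omega_t)\cdot\left(\frac{N^{2/3}(\rmRe w^k(0)-\omega_t)}{\sigma_tv},\ N\rmIm w^k(0)\right)_{k\le K}\Longrightarrow(\Lambda_k,H_k(y))_{k\le K}.
\]
By Lemma~\ref{lem:dual}, the right-hand side converges in law to $(\Lambda_k,S_k)_{k\le K}$ as $y\downarrow0$.

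By Lemma~\ref{lem:tip}, the hyperbolic distance between $\eta_k(t)$ and $w^k(0)$ is $O(y^{1/(4+\kappa)})$, outside an event of probability $O(y^{1/(2\kappa)})+o(1)$. In that case,
\[
N|\eta_k(t)-w^k(0)|\lesssim y^{1/(4+\kappa)}\,N\rmIm w^k(0).
\]
The family $H_k(y)$ is tight as $y\downarrow0$. Hence, for every $a>0$,
\[
\lim_{y\downarrow0}\limsup_{N\to\infty}\bP\big[N|\eta_k(t)-w^k(0)|>a\big]=0.
\]
This allows us to exchange the two limits, and proves (1) for the decoupled process. It also proves that
\begin{equation}\label{eq:final}
\rmRe\eta_k(t)=\omega_t+\frac{v_t\,x_k(t)}{M(\omega_t)}+o(N^{-2/3})\quad\text{in probability}.
\end{equation}
By Lemma~\ref{lem:TV}, both conclusions hold for the original process.

For fixed $\tau$, Sections~\ref{sec:reverse} and~\ref{sec:transport} apply without change at time $t(\tau)$, since the estimates of Section~\ref{sec:drivers} cover that time. Thus \eqref{eq:final} holds with $t(\tau)$ in place of $t$. The factor $v_{t(\tau)}/M(\omega_{t(\tau)})$ differs from $v_t/M(\omega_t)$ by $o(1)$. Assertion (2) now follows from Proposition~\ref{prop:drivers}.
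\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Here $M(h)=\cot(h/2)$ and $1+2tM'(h)=1-t/\sin^2(h/2)$. Hence
\[
\sin\frac{\alpha_t}2=\sqrt t,\qquad v_t=\sqrt{\frac{1-t}t},\qquad M''(\alpha_t)=\frac{v_t}{2t},\qquad\sigma_tv_t=2(1-t)^{2/3}.
\]
The equation for $\omega_t$ reads $2\log(\sin(\omega_t/2)/\sqrt t)=1-t$, so $\omega_t=\varphi_t^{\mathrm c}$ by \eqref{eq:phic}. For $0<t<1$, we have $0<\alpha_t<\omega_t<\pi$, and Definition~\ref{def:regular} is satisfied. Finally, with probability tending to one, $\arg z_k=\rmRe\eta_k(t)$ and $1-|z_k|=(1+o(1))\rmIm\eta_k(t)$. The claim follows from Theorem~\ref{thm:main}~(1).
\end{proof}

\end{document}
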